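# Bispectral difference equations of arbitrary order: a Leonard theorem for band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functions of two discrete variables that are eigenfunctions, in each variable, of a difference operator with rational coefficients are classified, with no restriction on the orders of the operators. They are shown to be exactly the Darboux transforms of four explicit families of kernels, built from exponentials and from the Hahn and Racah dualities. The Schrödinger group, whose matrix elements were studied by Vinet and Zhedanov, is characterized within this list. The equations of the polynomials that obey a recurrence relation of any fixed length and a difference equation of any order are also determined, up to Darboux transformation.

## 1. Introduction

The aim of this paper is to find all functions $\psi_{n,k}$ that satisfy a recurrence relation in $n$ with an eigenvalue depending on $k$, and a difference equation in $k$ with an eigenvalue depending on $n$. The coefficients and eigenvalues are rational functions, and each equation may have any number of terms. In physical language, we ask for the overlaps between the eigenbases of two observables, each of which is a band matrix in the eigenbasis of the other. It will be seen that an underlying algebra is always present, that it belongs to one of two families, and that the overlap decomposes into a few elementary transformations. We begin with some background.

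### 1.1. The Schrödinger kernel and Leonard's theorem

Vinet and Zhedanov [1] studied the matrix elements $\psi_{n,k}=\langle k|S|n\rangle$ of an element $S$ of the Schrödinger group between oscillator states. They found a five-term recurrence relation in $n$, which leads to $2\times2$ matrix orthogonal polynomials, and a five-term difference equation in $k$. They also wrote $\psi_{n,k}$ as a convolution of Charlier and Meixner polynomials.

When both equations have three terms, the theorem of Leonard [2, 3] says that one remains within the Askey scheme. The example of [1] shows that wider bands bring new functions, and it raises the question of what replaces Leonard's list.

### 1.2. The bispectral problem

This question is the discrete form of the bispectral problem of Duistermaat and Grünbaum [4], who solved the differential version in order two. Rank one was treated by Wilson [5] and prime order by Horozov [6]. More recently, polynomials with a differential equation and a recurrence relation have been classified by Castillo and Shapiro [7] and Castillo [8], and a matrix version has been treated by Casper and Yakimov [9].

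For two difference equations, two constructions are known. One is the bispectral Darboux transformation [10, 11], developed for difference operators in [12–14]. The other uses automorphisms of algebras [10, 15, 16]. We know of no classification in which both orders are arbitrary.

The proof that Darboux transforms are bispectral follows [10, 11], with an involution as in [12]. Our reduction by leading forms descends from Dixmier [17] and from the extensions of his method by Bavula and Jordan [18] and Levy [19]. In those works the algebra is given in advance. Here it has to be extracted from the two equations.

### 1.3. Bispectral kernels

Let $R$ be the ring of finite sums $L=\sum_l L_l(n)T^l$, with $l\in\mathbb Z$, $L_l\in\mathbb C(n)$ and $Tn=(n+1)T$. It is a principal ideal domain on both sides, and its units are the nonzero *monomials* $g(n)T^l$. Its skew field of fractions is denoted by $Q$. The *top* and *bottom terms* of $L$ are its monomials of highest and lowest degree in $T$.

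A *kernel* is a nonzero element $\psi$ of a vector space over $\mathbb C(n,k)$ equipped with commuting invertible shifts of $n$ and $k$. One may think of meromorphic functions, or of double sequences modulo those supported on algebraic curves. Operators act on both sides, as band matrices do:

$$(L\psi)_{n,k}=\sum_l L_l(n)\psi_{n+l,k},\qquad (\psi L)_{n,k}=\sum_l\psi_{n,k-l}L_l(k-l).\tag{1.1}$$

The kernel is *bispectral* if

$$A\psi=x(k)\psi,\qquad \psi B=\lambda(n)\psi\tag{1.2}$$

for some $A,B\in R$ and nonconstant rational functions $x,\lambda$. Neither $A$ nor $B$ can be a function, since $A(n)-x(k)$, for instance, would be invertible.

We call $A$ *primitive* if the exponents of $T$ occurring in it have greatest common divisor 1. Both operators become primitive on taking these divisors as the lattice steps and rescaling $n$ and $k$.

A *gauge transformation* is an automorphism $n\mapsto\pm n+c$, $T\mapsto g(n)T^{\pm1}$ of $R$. It accounts for an affine change of variable and a hypergeometric normalization factor. The involution $n\mapsto-n$, $T\mapsto T^{-1}$ is denoted by $\tau$, and its fixed rings by $R^\tau$ and $Q^\tau$.

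### 1.4. Outline

The basic kernels are introduced in Section 2, where the classification is stated. Their Darboux transforms are shown to be bispectral in Section 3. The algebra of an arbitrary bispectral kernel is analyzed in Section 4 and compared with a standard algebra in Section 5. An inequality for Newton polygons is obtained in Section 6 and used in Section 7 to bring $A$ to diagonal form. Section 8 completes the proof. The Schrödinger group and polynomial solutions are the subject of Section 9. Concluding remarks follow, and the computations in the standard algebras are collected in an appendix.

## 2. Basic kernels

We describe in this section the objects that enter the classification.

### 2.1. Standard algebras

Let $P$ be a nonzero polynomial. The algebra $\mathcal A_P\subset R$ is generated by $n$, $z=T$ and $w=T^{-1}P(n)$. Thus $zw=P(n)$ and

$$\mathcal A_P=\bigoplus_{l\ge0}\mathbb C[n]z^l\ \oplus\ \bigoplus_{l>0}\mathbb C[n]w^l.\tag{2.1}$$

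These are the generalized Weyl algebras [18]. For $\deg P=1$ one has the oscillator algebra, and for $\deg P=2$ a quotient of $U(\mathfrak{sl}_2)$. The gauge transformation $n\mapsto-n$, $w\mapsto T$ maps $\mathcal A_P$ onto $\mathcal A_{P(-n-1)}$ and exchanges the roles of $z$ and $w$.

The algebra $\mathcal D_P\subset R^\tau$ is generated by $n^2$ and

$$J=\frac{P(n)}{2n(2n+1)}(T-1)+\frac{P(-n)}{2n(2n-1)}(T^{-1}-1).\tag{2.2}$$

For $\deg P=2,3,4$, this is the recurrence operator of the Jacobi, Hahn and Racah polynomials, with a shifted index. Here $z$ denotes the top term of $J$, and $w=\tau(z)$. By Appendix A.1, the top terms of $\mathcal D_P$ make up

$$\mathbb C[n^2]\ \text{ in degree }0,\qquad \mathbb C[n]z^l\ \text{ in degree }l>0.\tag{2.3}$$

The algebras $\mathcal A_P$, $\mathcal D_P$ and their gauge transforms are called *standard*, of type A and D respectively. They do not change when $P$ is multiplied by a constant. Put $Y=n$ for $\mathcal B=\mathcal A_P$ and $Y=n^2$ for $\mathcal B=\mathcal D_P$. Then, in the two respective cases,

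$$\mathcal B\cap\mathbb C(n)=\mathbb C[Y],\qquad \mathbb C(Y)\mathcal B=\mathcal B\,\mathbb C(Y)=R\ \text{ or }\ R^\tau.\tag{2.4}$$

### 2.2. Exponentials and dualities

The derivations $\operatorname{ad}z$ and $\operatorname{ad}w$ are locally nilpotent on $\mathcal A_P$. So is $\operatorname{ad}J$ on $\mathcal D_P$ when $\deg P\le2$, by (A.3). Two further isomorphisms are constructed in Appendix A.2.

For $P=(n+\nu_1)(n+\nu_2)(n+\nu_3)$, put $P^\vee=(n+1)\prod_{i<j}(n+\nu_i+\nu_j)$. Every monic quartic has this form after a translation. The *Hahn duality* is the isomorphism

$$\mathcal D_P\to\mathcal A_{P^\vee},\qquad J\mapsto n,\qquad n^2\mapsto z+H_0(n)+w,\tag{2.5}$$

where $H_0$ is a polynomial with leading term $-2n^2$.

For a monic quartic $P$, there is a monic quartic $\tilde P$ and an isomorphism

$$\mathcal D_P\to\mathcal D_{\tilde P},\qquad J\mapsto n^2+\text{const},\qquad n^2\mapsto\tilde J+\text{const},\tag{2.6}$$

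which we call the *Racah duality*.

An isomorphism $\phi:\mathcal B\to\mathcal B'$ of standard algebras is *basic* if it has one of the following forms, where gauge transformations may be inserted anywhere.

- **(I)** A product of automorphisms $\exp\operatorname{ad}p(z)$ and $\exp\operatorname{ad}p(w)$ of $\mathcal A_P$, with arbitrary $P$ and arbitrary polynomials $p$.
- **(II)** A product as in (I), possibly empty, with $\deg P=4$, which is preceded by a Hahn duality, followed by an inverse Hahn duality, or both.
- **(III)** An automorphism $\exp\operatorname{ad}p(J)$ of $\mathcal D_P$, with $\deg P\le2$.
- **(IV)** A Racah duality.

A *basic kernel* is a kernel $\psi^0$ such that, for some basic $\phi$,

$$b\,\psi^0=\psi^0\phi(b)\qquad(b\in\mathcal B).\tag{2.7}$$

Formally, composing isomorphisms multiplies the corresponding matrices, so that basic kernels are convolutions of elementary ones. The kernel $\sqrt{n!/k!}\,\langle k|S|n\rangle$ of [1] is of the form (I), with $P=n+1$ and all $p$ of degree at most two. The matrix of $e^{p(t)}$ in a basis of Jacobi polynomials in $t$ is of the form (III).

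### 2.3. Darboux transforms

Let $\psi^0$ be basic. Let $U\in R$ be a greatest common left divisor of a set of elements of $\mathcal B'$, one of which is $\phi(c)$ with $0\ne c\in\mathcal B\cap\mathbb C[n]$. This means that the set generates the right ideal $UR$. When $\mathcal B'$ is of type A, $U$ may be any left factor of $\phi(c)$. The kernels

$$\psi=\rho(n)\,\psi^0U,\qquad 0\neq\rho\in\mathbb C(n),\tag{2.8}$$

are the *Darboux transforms* of $\psi^0$. We can now state the main result.

**Theorem.** *Every kernel that satisfies (1.2) with primitive operators $A$ and $B$, of any orders, is a Darboux transform of a basic kernel of one of the forms (I)–(IV). Conversely, every Darboux transform of a basic kernel is bispectral.*

## 3. Bispectrality of the Darboux transforms

We first prove the converse statement. We may take $\rho=1$ and suppose that each of $\mathcal B,\mathcal B'$ is an algebra $\mathcal A_P$ or $\mathcal D_P$. Write $\phi(c)=UV$ with $V\in R$. Replacing $c$ by $cY$, we may assume $c$ nonconstant. Then $\psi V=c\psi^0\ne0$ and

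$$\psi\,VU=c(n)\psi,\tag{3.1}$$

which is one of the two equations.

For the other, we look for a nonconstant polynomial $x$ with $UxV\in\mathcal B'$. The coefficients of $UxV$ are sums of terms $U_l(n)x(n+l)V_{l'}(n+l)$. They are polynomials divisible by any prescribed polynomial as soon as $x$ is sufficiently divisible. By (2.4) this suffices in type A.

In type D, the operator must also be $\tau$-invariant. Since $UR$ is $\tau$-stable, $\tau(U)=Uu$ for a monomial $u$, of degree $i$ say, and $\tau(V)=u^{-1}V$. Hence $\tau(UxV)=Ux(-n-i)V$, and we choose $x$ with $x(-n-i)=x(n)$.

Write $UxV=\phi(b)$, and take $0\ne c'\in\mathbb C[Y]$ with $c'bc^{-1}\in\mathcal B$. Then

$$c'bc^{-1}\psi=\psi^0\phi(c'bc^{-1})U=\psi^0\phi(c')Ux=c'x(k)\psi.\tag{3.2}$$

So (1.2) holds with $A=bc^{-1}$ and $B=VU$.

Let us also check that basic kernels exist. Let $X\in\mathcal B$ be the preimage under $\phi$ of the element $Y$ of $\mathcal B'$, and exclude the trivial case where $X$ is a function. By (2.4), $R=\mathbb C(n)\otimes_{\mathbb C[Y]}\mathcal B$, and similarly on the other side. The bimodule $R\otimes_{\mathcal B}R$ defined by $\phi$ therefore localizes to $\mathbb C(n,k)\otimes_{\mathbb C[Y]\otimes\mathbb C[X]}\mathcal B$. The products $Y^iX^j$ are linearly independent, as their top or bottom terms show. Thus $1\otimes1$ is nonzero there, and it satisfies (2.7).

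## 4. The algebra of a bispectral kernel

From now on, $\psi$ satisfies (1.2) with $A$ and $B$ primitive. We shall study the algebra $\mathcal F\subset R$ generated by $A$ and $\lambda$. The exponents of $T$ in $A$ run from $-r$ to $s$, and after a reflection we may assume $s>0$.

### 4.1. The eigenvalues

No nonzero $L\in R$ satisfies $\psi L=0$. Otherwise $\psi R$ would be finite-dimensional over $\mathbb C(k)$, whereas it contains the independent elements $\lambda(n)^j\psi$. The same holds on the left. The rule $f\psi=\psi\beta(f)$ thus defines an injective homomorphism

$$\beta:\mathcal F\to R,\qquad \beta(A)=x,\quad\beta(\lambda)=B.\tag{4.1}$$

Let $0\ne f\in\mathcal F$. For each exponent $l$ occurring in $\beta(f)$, take the equation of the curve $k\mapsto(x(k),x(k+l))$. Let $\sum c_{ij}u^iv^j$ be the product of these equations, and $N$ its total degree. Then $\sum c_{ij}A^ifA^j=0$.

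Denote the top term of $f$ by $\hat f$, and conjugation by $\hat A$ by $\theta$. Taking top terms gives

$$\sum_{i}c_{i,N-i}\,\theta^i(\hat f)=0.\tag{4.2}$$

For $f=\lambda$, this is a linear recurrence with constant coefficients, so $\lambda$ has no poles. By symmetry, *both $\lambda$ and $x$ are polynomials*. Each of the curves then meets the line at infinity only in the direction $u=v$, and (4.2) becomes

$$(\theta-1)^N\hat f=0.\tag{4.3}$$

### 4.2. Localization

Put $\mathcal E=\mathbb C(\lambda)\mathcal F$. Its elements with exponents in a given interval form a finite-dimensional left $\mathbb C(\lambda)$-space. Right multiplication by a nonzero polynomial in $\lambda$ is injective on this space, hence bijective. It follows that $\mathcal E$ is a ring, and by the same argument on the other side that $\mathcal E=\mathcal F\,\mathbb C(\lambda)$.

We separate the shifts by means of the curves $\Gamma_l:n\mapsto(\lambda(n),\lambda(n+l))$, as in [8]. For $l\ne0$, the degree of $\mathbb C(n)$ over $\mathbb C(\lambda(n),\lambda(n+l))$ divides both $\deg\lambda$ and $\deg\lambda-1$, so it is 1. Hence $\mathbb C(n)T^l$ is a simple $\mathbb C(\lambda)$-bimodule, supported on $\Gamma_l\neq\Gamma_0$.

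If $\Gamma_l=\Gamma_{l'}$ with $l\ne l'$, the change of parameter preserves $\lambda$ and so has the form $n\mapsto\omega n+c$, with $\omega$ a root of unity. The leading term of $\lambda(n+l)-\lambda(n)$ gives $l'=\omega l$. Thus $l'=-l$ and $\lambda(c-n)=\lambda(n)$. Consequently

$$\mathcal E=\bigoplus_{l\ge0}\mathcal E_l,\qquad \mathcal E_l=\mathcal E\cap\big(\mathbb C(n)T^l+\mathbb C(n)T^{-l}\big).\tag{4.4}$$

For $l>0$, $\mathcal E_l$ is either a sum of some of the two simple summands, or the graph of an isomorphism between them. There are two cases.

*The graded case.* Suppose that no graph occurs. Then $\mathcal E\supset\mathbb C(n)T^l$ for each nonzero exponent $l$ of $A$. By primitivity, $\mathcal E=R$ if $r>0$, and $\mathcal E\supset\mathbb C(n)T^l$ for all large $l$ if $r\le0$.

*The symmetric case.* Suppose that some $\mathcal E_l$ is a graph, and translate $n$ so that $\lambda$ is even. Then $\mathcal E_0\ne\mathbb C(n)$, since otherwise $\mathcal E$ would be graded. Moreover $\mathcal E$ contains no summand $\mathbb C(n)T^{l'}$ with $l'\neq0$. Indeed, multiplying $\mathbb C(n)T^{ll'}$ by the $|l'|$-th power of a nonzero element of $\mathcal E_l$ would produce every constant term.

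So every nonzero $\mathcal E_l$ with $l>0$ consists of the elements $u+u^*$, where $u\in\mathbb C(n)T^l$, $u^*\in\mathbb C(n)T^{-l}$ and $(gu)^*=g(-n)u^*$. The components of $(u+u^*)(v+v^*)$ give

$$(uv)^*=u^*v^*,\qquad (uv^*)^*=u^*v\quad\text{if }\deg_Tu>\deg_Tv.\tag{4.5}$$

The indices $l>0$ with $\mathcal E_l\ne0$ are therefore closed under sums and positive differences, and by primitivity they are all the positive integers.

The first identity in (4.5) shows that $*$ is induced by a gauge transformation $n\mapsto-n$, $T\mapsto t(n)T^{-1}$. The second shows that this is an involution, so that $t(n+1)=t(-n)$. Such a function can be written $1/(g(-n)g(n-1))$, and then $(gT)^*=(gT)^{-1}$. After a gauge transformation we thus have $*=\tau$. The constant terms $uv^*+u^*v$ give all even functions, and we conclude that $\mathcal E=R^\tau$.

It follows that $\mathcal F$ has a skew field of fractions $Q_{\mathcal F}$, equal to $Q$ in the graded case and to $Q^\tau$ in the symmetric case. For the latter, note that the denominators of an element of $Q^\tau$ form a nonzero $\tau$-stable one-sided ideal of $R$, which contains a nonzero invariant.

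All of this applies equally to $\beta(\mathcal F)$. After a gauge transformation in $k$, $\beta$ extends to an isomorphism of $Q_{\mathcal F}$ onto $Q$ or $Q^\tau$. We put accordingly

$$X=\beta^{-1}(n)\qquad\text{or}\qquad X=\beta^{-1}(n^2).\tag{4.6}$$

Then $A$ is a nonconstant polynomial in $X$.

### 4.3. Top terms

Top terms of $\mathcal F$ occur in all large degrees. By (4.3), so do nonzero $\theta$-invariant monomials. A quotient of two of these is an invariant monomial $z=\zeta(n)T$. The invariants of degree zero are constants, so $\hat A$ is a constant multiple of $z^s$. Now $\theta$ acts on $p(n)z^l$ by $p(n)\mapsto p(n+s)$, and (4.3) yields

$$\text{every top term of }\mathcal F\text{ lies in }\mathbb C[n][z^{\pm1}].\tag{4.7}$$

In particular $\mathcal F\cap\mathbb C(n)\subset\mathbb C[n]$. If $r>0$, there is likewise a monomial $w$ of degree $-1$ such that the bottom term of $A$ is a constant multiple of $w^r$ and all bottom terms lie in $\mathbb C[n][w^{\pm1}]$.

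## 5. Comparison with a standard algebra

For the moment we count $\mathcal A_0=\mathbb C[n][z]$ among the algebras $\mathcal A_P$. We shall show that, after a gauge transformation, there are an algebra $\mathcal B=\mathcal A_P$ or $\mathcal D_P$ and nonzero elements $a\in\mathbb C[\lambda]$ and $a',a''\in Q_{\mathcal F}$ such that

$$a\,\mathcal F\,a\subset\mathcal B,\qquad a'\,\mathcal B\,a''\subset\mathcal F.\tag{5.1}$$

It is enough to find $a$ in $\mathbb C[Y]$, since it then divides a polynomial in $\lambda$.

The *total order* of a rational function on a class $\xi+\mathbb Z$ is its number of zeros minus its number of poles in that class. Two functions with the same total orders differ by a factor $\text{const}\cdot v(n+1)/v(n)$, with $v$ rational.

### 5.1. The graded case

Choose the gauge $z=T$. For $l\ne0$, the ring $\mathbb C[\lambda(n),\lambda(n+l)]$ has normalization $\mathbb C[n]$, and so contains a nonzero ideal of it. Whenever $\mathbb C(n)T^l\subset\mathcal E$, there is thus a nonzero monomial $u_l$ of degree $l$ with $\mathbb C[n]u_l\subset\mathcal F$. A $\mathbb C[n]$-bimodule in $R$ is graded. Hence, for $f\in\mathcal F$,

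$$\text{all terms of }u_lfu_{l'}\text{ and their polynomial multiples lie in }\mathcal F.\tag{5.2}$$

Let $r\le0$ and fix a large $l$. By (5.2) and (4.7), $u_l\mathcal Fu_l\subset\mathbb C[n][z]$, so $a\mathcal Fa\subset\mathcal A_0$ for some polynomial $a\neq0$. Taking $f=A^j$ in (5.2) gives $\mathbb C[n]u_{l+i}z^{sj}u_l\subset\mathcal F$ for $0\le i<s$ and $j\geq0$. Thus $p(n)z^l\mathcal A_0u_l\subset\mathcal F$ for some polynomial $p\ne0$, and (5.1) holds.

Let $r>0$. We may now also use the polynomial $c=u_0=u_1u_{-1}$ in (5.2). For $l>0$ divisible by $rs$, the function $(cz^lc)(cw^lc)$ lies in $\mathcal F$. With $\Pi=zw$, this says that

$$c(n)^2c(n+l)^2\,\Pi(n)\Pi(n+1)\cdots\Pi(n+l-1)\in\mathbb C[n].\tag{5.3}$$

Taking $n$ far to the left in a class and $l$ large, we see that all total orders of $\Pi$ are nonnegative. So $w=vT^{-1}P(n)v^{-1}$, with $P$ a polynomial and $v$ rational.

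Each term of $cfc$ is both a top term and a bottom term of $\mathcal F$. Therefore $a\mathcal Fa\subset\mathcal A_P$ when $a$ is divisible by the product of $c$ with the numerator and denominator of $v$. Conversely, $\mathcal F$ contains $\mathbb C[n]u_iz^{sj}c$ for $0\le i<s$, and $\mathbb C[n]u_{-i}w^{rj}c$ for $0\le i<r$. It therefore contains $a\mathcal A_Pa$ for a suitable $a$.

### 5.2. The symmetric case

The ring $\mathcal F\cap\mathbb C(n)$ lies between $\mathbb C[\lambda]$ and $\mathbb C[n^2]$ and has fraction field $\mathbb C(n^2)$. It thus contains a nonzero ideal $I=c\,\mathbb C[n^2]$. The algebra $\mathcal G=\mathbb C[n^2]+I\mathcal FI$ satisfies $c\mathcal Fc\subset\mathcal G$ and $c\mathcal Gc\subset\mathcal F$, so it is enough to treat $\mathcal G$.

We have $\mathcal G\cap\mathbb C(n)=\mathbb C[n^2]$. For $l>0$, the polynomials $n^2$ and $(n+l)^2$ generate $\mathbb C[n]$. The top terms of $\mathcal G$ of degree $l$ therefore make up

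$$\mathbb C[n]\,g_l(n)z^l,\qquad g_l\in\mathbb C[n],\qquad g_l(n)\mid a(n)a(n+l),\tag{5.4}$$

for a fixed even polynomial $a\ne0$. The divisibility follows on multiplying $g_iz^i$, $1\le i\le s$, by the top term of $cA^jc$.

*Local structure.* Let $y$ and $y'$ act on $R^\tau$ by left and right multiplication by $n^2$. Then $\mathcal E_l$ is a torsion-free module on the curve $\Phi_l=0$, where

$$\Phi_0=y-y',\qquad\Phi_l=(y-y')^2-2l^2(y+y')+l^4\quad(l>0).\tag{5.5}$$

The point $(\xi^2,\eta^2)$ lies on this curve exactly when $l=\pm\xi\pm\eta$. So at most two curves pass through a point. Two do so exactly when $\xi,\eta\in\frac12\mathbb Z\setminus\{0\}$ and $\xi-\eta\in\mathbb Z$. At such a *crossing* they are transversal, with tangents $(\xi,\pm\eta)$.

For a submodule $M\subset R^\tau$, let $M_l$ be the projection to $\mathcal E_l$ of $M\cap(\mathcal E_0+\dots+\mathcal E_l)$. The module $\operatorname{gr}M=\bigoplus M_l$ is determined by the top terms of $M$. Away from the crossings, $M$ and $\operatorname{gr}M$ have the same localizations. At a crossing, the maximal ideal $\mathfrak m$ is locally generated by two of the $\Phi_l$, each of which kills one of the two summands that survive localization. Hence

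$$\mathfrak mM_{\mathfrak m}\subset(\operatorname{gr}M)_{\mathfrak m},\qquad\mathfrak m(\operatorname{gr}M)_{\mathfrak m}\subset M_{\mathfrak m}.\tag{5.6}$$

We now examine the total order $\mu(\xi)$ of $\zeta$ on each class $\xi+\mathbb Z$.

*The classes outside $\frac12\mathbb Z$.* Products of the $\Phi_l$ isolate the components of an element of $\mathcal G$, at the cost of polynomial factors with roots in $\frac12\mathbb Z$. So the constant terms of elements of $\mathcal G$ have poles only in $\frac12\mathbb Z$. Also $pu+\tau(pu)\in\mathcal G$ for all $p\in\mathbb C[n]$, where $u=qg_lz^l$ and $q$ is such a factor.

The constant term of $(pu+\tau(pu))(u+\tau(u))$ is $pu\tau(u)+\tau(pu\tau(u))$. Taking $p=1$ and $p=n$, we find that $u\tau(u)$ is regular outside $\frac12\mathbb Z$. Since $z\tau(z)=\zeta(n)\zeta(-n-1)$, the argument used for (5.3), together with (5.4), gives $\mu(\xi)+\mu(-\xi)\ge0$.

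The gauge transformations $T\mapsto\frac{v(n)}{v(-n-1)}T$ commute with $\tau$ and transfer order between the classes of $\xi$ and $-\xi$. We can therefore arrange that $\mu(\xi)\ge0$ for all $\xi\notin\frac12\mathbb Z$.

*The classes $\mathbb Z$ and $\frac12+\mathbb Z$.* Fix one of them, let $\mu$ be the total order on it, and let $\xi,\eta$ be large positive members. Put $\mathcal O=\mathbb C[[\epsilon]]$, and let $\sigma$ be the reflection $\epsilon\mapsto-\epsilon$ of $\mathbb C((\epsilon))$. When $f\in R^\tau$ acts on an even function, the germ at $\eta$ contributes to the germ at $\xi$ through the operator

$$f^{\xi\eta}=f_{\eta-\xi}(\xi+\epsilon)+f_{-\eta-\xi}(\xi+\epsilon)\,\sigma.\tag{5.7}$$

The $\mathcal O$-bimodule $\mathcal G^{\xi\eta}$ generated by these operators, for $f\in\mathcal G$, is the completion of $\mathcal G$ at $(\xi^2,\eta^2)$. By (5.4), it meets $\mathbb C((\epsilon))$ in $\mathcal O$, and its coefficients of $\sigma$ make up $\epsilon^\mu\mathcal O$.

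We have $\mathcal G^{\xi\eta}\mathcal G^{\eta\omega}\subset\mathcal G^{\xi\omega}$. To see this, insert between two elements of $\mathcal G$ an even polynomial that equals 1 to high order at $\pm\eta$ and vanishes to high order at the other intermediate points, and pass to the limit. As all these modules contain 1, they coincide with one ring $\mathcal H$.

The ring $\mathcal H$ preserves the lattice $\mathcal H\cdot1\subset\mathbb C((\epsilon))$ and commutes with $\epsilon^2$. It therefore preserves $\mathcal O$ or $\epsilon\mathcal O$, and changing the sign of $\sigma$ exchanges the two possibilities. By (5.7), conjugation by $n$ effects this change of sign on both classes, while $T\mapsto-T$ does so on $\frac12+\mathbb Z$ only. Both are gauge transformations that commute with $\tau$ and keep the total orders.

We may thus assume that $\mathcal H$ preserves $\mathcal O$ for both classes. Applying its elements to $1$ and to $\epsilon$, we obtain

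$$\mathcal H=\mathcal O+\mathcal O\,\epsilon^{\mu}(\sigma-1),\qquad\mu\ge-1.\tag{5.8}$$

*Conclusion.* There is now a polynomial $P$ such that $P(n)/(2n(2n+1))$ has the same total orders as $\zeta$. By (2.3) and (5.4), after enlarging $a$, multiplication by $a$ on both sides maps each of $\operatorname{gr}\mathcal G$ and $\operatorname{gr}\mathcal D_P$ into the other.

The algebra $\mathcal D_P$ preserves even polynomials, so its operators (5.7) preserve $\mathcal O$. At the crossings with $\xi,\eta$ both large, it therefore has the same completion (5.8) as $\mathcal G$. Enlarge $a$ so that $a(\xi)a(\eta)=0$ at all the other crossings, where we use (5.6). Then

$$a^3\mathcal Ga^3\subset\mathcal D_P,\qquad a^3\mathcal D_Pa^3\subset\mathcal G,$$

because these inclusions hold at every maximal ideal of $\mathbb C[y,y']$. This proves (5.1).

## 6. Newton polygon

Let $\phi$ be any isomorphism of $\mathcal B$ onto an algebra $\mathcal B'$ of the form $\mathcal A_P$ or $\mathcal D_P$, and extend it to $Q_{\mathcal F}$. We shall find restrictions on $\phi(A)$.

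By (5.1), the right $R$-module $\phi(\mathcal Fa)R$ lies in $\phi(a)^{-1}R$. It therefore equals $gR$ for some $g\in Q$, and

$$g^{-1}\phi(\mathcal F)g\subset R,\qquad U=\phi(a)g\in R,\qquad V=g^{-1}\phi(a)\in R.\tag{6.1}$$

From here on, $-r$ and $s$ denote the extreme exponents of $A'=g^{-1}\phi(A)g$, and $P,z,w$ refer to $\mathcal B'$.

### 6.1. Leading forms

For $\alpha\in\mathbb Q$, put $\deg_\alpha\sum f_l(n)z^l=\max_l(\deg f_l+\alpha l)$. The *leading form* $\bar f$ is the part of highest degree, written in commuting variables $h=\bar n$ and $z$. Degrees add and leading forms multiply under products. They therefore extend to $Q$ and are unchanged by conjugation. A commutator $[f,f']$ has degree at most $\deg_\alpha f+\deg_\alpha f'-1$, and its part of that degree is the Poisson bracket $\{\bar f,\bar f'\}$, where $\{z,h\}=z$.

In this subsection we omit $\phi$ from the notation. In the first case of (4.6), $f=\beta^{-1}(T)$ satisfies $[f,X]=f$, so $\deg_\alpha X\ge1$. In the second, $f=\beta^{-1}(T+T^{-1})$ satisfies

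$$[X,[X,f]]+f=2(Xf+fX),$$

so $\deg_\alpha X\ge2$ or $\deg_\alpha X\le0$. In either case,

$$\deg_\alpha A'\notin(0,1)\quad\text{for every }\alpha.\tag{6.2}$$

Suppose that $\deg_\alpha A'>0$. The leading form $F$ of $A'$ is then a constant times a power of $\bar X$. Put $\delta=\{\bar X,\cdot\}$ and let $f\in\mathcal F$. Since $\beta(f)\in R$, the element $f$ is killed by a product of operators of the following kinds.

- In the first case of (4.6), the factors are $\operatorname{ad}X-l$. Their parts of highest degree are $\delta$ or $\delta-l$.
- In the second case, the factors are the $\Phi_l$ of (5.5), with $y,y'$ acting through $X$. Their parts of highest degree are $\delta$, $\delta^2$ or $\delta^2-4l^2\bar X$.

Let $C$ be the smooth completion of a component of a generic level curve of $F$. The function $\bar X$ is constant on $C$. So $\bar f$ satisfies on $C$ a nontrivial linear differential equation with constant coefficients with respect to the vector field $\partial=\{F,\cdot\}$.

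At a point where $\partial$ does not vanish, it strictly raises the order of any pole, so $\bar f$ is regular there. We apply this to the elements $a'b^ja''$ of (5.1), with $j$ large, and find that

$$\partial\text{ vanishes at every pole on }C\text{ of the leading form of an element of }\mathcal B'.\tag{6.3}$$

### 6.2. The last edge

Suppose that $s>0$. For large $\alpha$, $F$ is a multiple of some $h^iz^s$, while the leading forms of $\mathcal B'$ lie in $\mathbb C[h,z^{\pm1}]$ and include $z$. Since $aA^ja\in\mathcal B$ for all $j$, we have $i\ge0$.

If $i>0$, then $C$ has a point where $h=0$ and $z=\infty$. There $\partial h=sF\ne0$, which contradicts (6.3). Hence

$$\text{the coefficient of }z^s\text{ in }A'\text{ has degree }0.\tag{6.4}$$

Thus $\deg_\alpha A'=s\alpha$ for large $\alpha$. By (6.2), there is a least $\alpha$ with this property, and it is positive. Write it as $\alpha=e/j$ in lowest terms. The corresponding leading form describes the last edge of the Newton polygon of $A'$, and reads

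$$F=\text{const}\cdot z^s\prod_{i=1}^N(1-c_ih^ez^{-j})^{m_i},\tag{6.5}$$

with $N\ge1$ and distinct nonzero $c_i$.

For each $i$, the level curve has a branch on which $t=1-c_ih^ez^{-j}$ tends to 0. Along it $h\to\infty$, $z$ is of order $h^\alpha$, and $t^{m_i}$ is of order $h^{-s\alpha}$. Therefore

$$\partial h=z\frac{\partial F}{\partial z}\sim\frac{jm_iF}{t}\sim\text{const}\cdot h^{s\alpha/m_i}.$$

Since $n^2\in\mathcal B'$, (6.3) requires $\partial$ to vanish at this point, which means $m_i\ge s\alpha$. The exponents of $z$ in $F$ span an interval of length $\ell=j\sum m_i$. We thus arrive at the inequality that drives the classification:

$$\ell\ \ge\ N\,e\,s.\tag{6.6}$$

## 7. Decomposition into exponentials and dualities

Starting from $\phi=\mathrm{id}$, we shall compose $\phi$ with exponentials and dualities until $r=s=0$. Their effect on leading forms is worked out in Appendix A.3.

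The main step applies when $e=1$ and $\mathcal B'$ is either $\mathcal A_P$, or $\mathcal D_P$ with $\deg P\le2$. Then $F$ has a factor $h-cz^j$. The exponential of $\operatorname{ad}(cz^j/j)$, or of $\operatorname{ad}(cJ^j/j)$, preserves $\deg_{1/j}$ and replaces $h$ by $h+cz^j$ in leading forms. The new leading form has degree $s/j$ and does not contain $z^s$. By (6.4), *the new value of $s$ is smaller*. In type A, the value of $r$ is unchanged.

### 7.1. Type D

Let $\mathcal B'=\mathcal D_P$ and $m=\deg P$. The element $\phi(A)$ is $\tau$-invariant, and $zw$ is a function of degree $2m-4$. Hence $r=s$ and

$$\deg_\alpha A'=\deg_{2m-4-\alpha}A'\quad\text{for all }\alpha.\tag{7.1}$$

Let $s>0$, and take $\alpha$ as in (6.5). Then (7.1) gives $s\alpha\ge s(2m-4-\alpha)$, so $\alpha\ge m-2$. If $\alpha>m-2$, no negative power of $z$ can occur in $F$, for it would make the right-hand side of (7.1) the larger one. In that case $\ell\le s$, and (6.6) gives $e=1$ and $\alpha\le1$.

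If $m\le2$, we always have $\alpha>m-2$. Exponentials of powers of $J$ then reduce $s$ to zero, which is the form (III).

If $m\ge3$, it follows that $s>0$ forces $\alpha=e=m-2$. In particular,

$$s=0\quad\text{if the leading form of }A'\text{ for }\deg_{m-2}\text{ is a multiple of a power of }h.\tag{7.2}$$

Since $\ell\le2s$, (6.6) excludes $m\ge5$. For $m=3$, we apply the Hahn duality and continue in type A.

For $m=4$, (6.6) gives $N=1$ and $\ell=2s$. Thus $F$ is a multiple of $\big(h^2\bar T^{-1}(\bar T-c)^2\big)^s$, and $\tau$-invariance gives $c=\pm1$. The gauge transformation (A.5) lets us take $c=1$, so that $F$ is a multiple of $\bar J^s$. The Racah duality turns it into a multiple of $h^{2s}$, and (7.2) applies. This is the form (IV).

### 7.2. Type A

Let $\mathcal B'=\mathcal A_P$ and $(r,s)\ne(0,0)$. Exchanging $z$ and $w$ if necessary, we may assume $s\ge r$ and $s>0$. No exchange is needed when $P=0$, since then $r\le0$ throughout.

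As $\ell\le r+s\le2s$, (6.6) gives $e\le2$. If $e=1$, an exponential lowers $r+s$ and we repeat.

If $e=2$, then $N=1$, $r=s$ and $\ell=2s$. By (6.4), applied at both ends, $F$ contains $z^s$ and $\bar w^s$. So $z$ and $w$ have the same degree, and $\deg P=2\alpha=4/j$. As $j$ is odd, $j=1$ and $\deg P=4$.

After rescaling $z$, the form $F$ is a multiple of $(z-2h^2+h^4z^{-1})^s$. This is the $s$-th power of the leading form of the image of $n^2$ in (2.5). A translation and an inverse Hahn duality turn it into $h^{2s}$, and (7.2) ends the process.

In every case we have reached $r=s=0$ with an isomorphism of one of the forms (I)–(IV).

## 8. Recovery of the kernel

We now know that $A'=g^{-1}\phi(A)g$ is a nonconstant function. We shall deduce that $g^{-1}\phi(\cdot)g$ and $\beta$ differ by a gauge transformation, and then construct the basic kernel.

Define $\chi$, on $Q$ or $Q^\tau$, by $\chi(\beta(f))=g^{-1}\phi(f)g$, and expand the elements of $Q$ as Laurent series in $T$. The element $y=\chi(\beta(X))$ commutes with $A'$, so it is a nonconstant function of $n$.

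In the first case of (4.6), $\chi(T)y=(y+1)\chi(T)$. Every exponent $l$ occurring in $\chi(T)$ thus satisfies $y(n+l)=y(n)+1$. Hence $y=n/l+c$, and $\chi(T)$ is a monomial of degree $l$.

In the second case, $Q^\tau$ is generated by $n^2$ and $f=T+T^{-1}$. Every exponent $l$ occurring in $\chi(f)$ satisfies $\Phi_1(y(n),y(n+l))=0$, so $l\ne0$. With $\kappa=\frac12(y(n+l)-y(n)-1)$, this equation says that

$$y=\kappa^2,\qquad\kappa(n+l)=\pm(\kappa(n)+1).$$

The minus sign would make $\kappa$ periodic, so $\kappa=n/l+c$. Only the exponents $\pm l$ can therefore occur, and $\chi(f)=u+v(\kappa)u^{-1}$, with $u$ a monomial of degree $l$ and $v$ rational. Since $\Phi_2$ kills $f^2-2$, the image of this element has no constant term. Hence $v(\kappa+1)+v(\kappa)=2$, and $v=1$.

In both cases $\chi$ is induced by a substitution $n\mapsto n/l+c$, $T\mapsto u$, with $u$ a monomial of degree $l$. Its image contains $g^{-1}\mathcal B'g$, hence an element of degree one in $T$. So $l=\pm1$, and $\chi$ is a gauge transformation. Absorbing its inverse into $\phi$ and $g$, we have

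$$\beta(f)=g^{-1}\phi(f)g\qquad(f\in Q_{\mathcal F}).\tag{8.1}$$

With $U$ and $V$ as in (6.1), put $\psi^0=a^{-1}\psi V$. Since $VU=\beta(a^2)$,

$$\psi=a(n)^{-1}\psi^0U,\tag{8.2}$$

and in particular $\psi^0\ne0$. Let $b\in\mathcal B\cap\mathcal E$, and choose $0\ne c\in\mathbb C[\lambda]$ such that $ca^{-1}$ and $cba^{-1}$ lie in $\mathcal F$. By (8.1),

$$cb\,\psi^0=\psi\,\beta(cba^{-1})V=\psi\,\beta(ca^{-1})V\phi(b)=c\,\psi^0\phi(b).$$

If $P\ne0$, then $\mathcal B\subset\mathcal E$ and this is (2.7). If $P=0$, it gives (2.7) for $z^l$ and $nz^l$ with $l$ large. In that case $z$ and $\phi(z)$ are units of $R$, and $\phi$ extends to a basic isomorphism of $\mathcal A_1=\mathbb C[n][z^{\pm1}]$, so (2.7) holds on $\mathcal A_1$.

Thus $\psi^0$ is a basic kernel. Finally, the right ideal $UR=\phi(a\mathcal Fa)R$ is generated by elements of $\mathcal B'$, among them $\phi(a^2)$. So (8.2) is a Darboux transform, and the theorem is proved. ∎

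## 9. The Schrödinger group and polynomial solutions

We illustrate the classification in two situations where the reduction of Section 7 is short.

### 9.1. A characterization of the Schrödinger group

Suppose that $\lambda$ is not symmetric about any point, as is the case for an equidistant spectrum. Suppose also that $A$ has exponents from $-s$ to $s$ and is of Poincaré type, meaning that one leading form $F$ contains both extreme terms. Assume finally that the characteristic roots, which are the zeros of $F(1,z)$, do not all have the same modulus.

We are then in type A, with $N\ge2$ in (6.5). Inequality (6.6) forces $N=2$, $e=1$ and $m_1=m_2=s/j$. As in Section 7.2, $\deg P=2\alpha=2/j$. So $(\deg P,j)$ is $(2,1)$ or $(1,2)$.

An exponential of $z^j$ brings $F$ to a multiple of $(h-c\bar w^j)^{s/j}$, and an exponential of $w^j$ then brings it to a multiple of $h^{s/j}$. Any remaining extreme edge has $\alpha>1/j$ and stays on one side of the exponent zero, so it has $e=1$. For $j=1$ there is no such edge. For $j=2$, the reduction is completed by exponentials of $z$ and $w$, which do not alter leading forms for $\deg_{1/2}$.

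*Under these assumptions, $\phi$ can therefore be taken in $SL_2(\mathbb C)$, acting on a quotient of $U(\mathfrak{sl}_2)$, or in the complexified Schrödinger group, acting on the oscillator algebra.* The first case gives the Meixner equations and the second those of [1].

### 9.2. Polynomials with a recurrence relation of fixed length

Let $p_n(k)$ be monic polynomials of degree $n$, given for large $n$, which obey

$$kp_n=p_{n+1}+\sum_{i=0}^{r}a_i(n)p_{n-i}\tag{9.1}$$

and are eigenfunctions of a nonscalar difference operator with rational coefficients. No rationality in $n$ need be assumed, for the same reason as in the differential case [8].

Indeed, expansion at $k=\infty$ shows that the operator sends $k^n$ to $\sum_i\gamma_i(n)k^{n-i}$, with polynomials $\gamma_i$. The eigenvalue equation forces $\gamma_i=0$ for $i<0$, and the eigenvalue is $\lambda=\gamma_0$. It is nonconstant, because a nonzero operator cannot kill polynomials of all large degrees. The coefficient of $k^{n-i}$ in $p_n$ is then rational in $n$, by induction on $i$, and so are the $a_i$.

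The theorem applies, after rescaling $k$ if necessary, with $s=1$ and $x$ linear. A linear $x$ is not symmetric, so by (8.1) the reduction must end in type A.

If it starts in type D, then $\deg P=3$. The leading form of $A$ for $\deg_1$ is $\tau$-invariant of degree one, hence a multiple of $\bar J$. After the Hahn duality $\deg_2A'=1$, and (6.4) gives $r=s=0$.

If it starts in type A, exponentials of powers of $w$ reduce $r$ to zero, and one exponential of $z$ finishes. Thus $\phi=\exp\operatorname{ad}(cz)\circ\exp\operatorname{ad}p(w)$, and

$$\phi(n)=H-G\,p'(G),\qquad H=n+cz,\quad G=z^{-1}P(H).\tag{9.2}$$

*Every such sequence is therefore a Darboux transform of a solution of the Hahn equations, or of a basic kernel with eigenoperator (9.2).* Eigenoperators of the form (9.2) were constructed by Horozov [16], and this provides the converse to his construction.

## 10. Concluding remarks

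We have solved the bispectral problem for pairs of difference operators with rational coefficients, in all orders. Two features of the example of [1] turn out to be general. Up to a Darboux transformation, the two equations always come from an isomorphism of standard algebras. This isomorphism always splits into elementary factors, as the Schrödinger kernel splits into Charlier and Meixner kernels.

The theorem does not cover coefficients that are rational in $q^n$, or that depend on the parity of $n$ as for the Bannai–Ito polynomials. Nor does it cover matrices of a fixed finite size. Leonard's theorem includes these situations in the tridiagonal case, and extending the present classification to them is the natural next problem. It would also be of interest to determine which Darboux transforms are unitary, since these lead to bispectral matrix orthogonal polynomials in the manner of [1].

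## Appendix A. Formulas for the standard algebras

The algebras $\mathcal D_P$ include the quadratic algebras of [20] and are closely related to the deformed singularities of [19]. We derive here the properties used in the text, for all values of the parameters.

### A.1. A basis of $\mathcal D_P$

For $p\in\mathbb C[n]$, let $J_p=pz+\tau(pz)+\gamma_p(n)$ be the operator (2.2) with $P$ replaced by $pP$. It preserves $\mathbb C[n^2]$. The space $W=\mathbb C[n^2]+\{J_p\}$ consists of all operators $pz+\tau(pz)+\gamma(n)$, with $p\in\mathbb C[n]$, that have this property. It is therefore the $\mathbb C[n^2]$-bimodule generated by $1$ and $J$.

The function $\gamma_p$ has at most simple poles at $\pm\frac12$ and no others. Its residues there are $\pm\rho\,p(-\frac12)$, with $\rho$ independent of $p$. Suppose that $\sum_ip_i(n)q_i(n+1)=0$. Then $\sum_iJ_{p_i}J_{q_i}$ has no terms in $T^{\pm2}$, and its coefficient of $z$ is

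$$\sum_i\big(p_i(n)\gamma_{q_i}(n+1)+\gamma_{p_i}(n)q_i(n)\big).$$

The residues at $-\frac12$ cancel. Those at $\frac12$ and $-\frac32$ are multiples of $\sum p_i(-\frac12)q_i(\frac12)$ and $\sum p_i(-\frac32)q_i(-\frac12)$, which vanish. So the sum lies in $W$.

It follows that $J_{p_1}\cdots J_{p_l}$ is congruent modulo $W^{l-1}$ to some $J_pJ^{l-1}$. This proves (2.3). Since $[J,n^2]$ has top term $(2n+1)z$, a basis of $\mathcal D_P$ is

$$n^{2i}J^l,\qquad n^{2i}[J,n^2]J^l\qquad(i,l\ge0).\tag{A.1}$$

### A.2. The dualities

We use the split form of a Leonard pair [3]. Write $P=(n+\nu)P_1$, with $P_1=p_3n^3+p_2n^2+p_1n+p_0$. On the basis $\pi_j=(\nu+n)_j(\nu-n)_j$ of $\mathbb C[n^2]$, one has

$$n^2\pi_j=(j+\nu)^2\pi_j-\pi_{j+1},\qquad(n+\nu)(T-1)\pi_j=-j(2n+1)(n+\nu+j-1)\pi_{j-1},$$

and consequently

$$J\pi_j=j\big(p_3(j+\nu-1)+p_2\big)\pi_j-jP_1(j+\nu-1)\pi_{j-1}.$$

This action is faithful. Reading it as a band matrix, we obtain after a gauge transformation an embedding $\mathcal D_P\to\mathcal A_{\hat P}$, where $\hat P=(n+1)P_1(n+\nu)$:

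$$n^2\mapsto(n+\nu)^2+w,\qquad J\mapsto n\big(p_3(n+\nu-1)+p_2\big)+z.\tag{A.2}$$

*Degree at most two.* Here $J\mapsto z$, and (A.2) gives

$$[J,[J,n^2]]=2J^2+2p_1J,\tag{A.3}$$

where $p_1$ is the coefficient of $n^2$ in $P$. By continuity this also holds for constant $P$.

*Degree three.* Here $p_3=0$, $p_2=1$ and $J\mapsto n+z$. Apply $\exp(-\operatorname{ad}z)$, which sends $f(n)$ to $\sum_i(\Delta^if)(n)(-z)^i/i!$, where $\Delta$ is the forward difference. Then $J\mapsto n$, the terms in $z^2$ cancel, and

$$n^2\mapsto(n+p_1)z+\big[(n+\nu)^2-\hat P(n)+\hat P(n-1)\big]+w.\tag{A.4}$$

The image is generated by $n$, $(n+p_1)z$ and $w$. Since $(n+p_1)\hat P=P^\vee$, a gauge transformation gives (2.5).

*Degree four.* Here $p_3=1$. With $2\tilde\nu=\nu+p_2-1$, we have $J+\tilde\nu^2\mapsto(n+\tilde\nu)^2+z$. Put $\tilde P=(n+\tilde\nu)P_1(n+\nu-\tilde\nu)$. The embedding (A.2) of $\mathcal D_{\tilde P}$ has the same target, with $\nu$ and $\tilde\nu$ exchanged.

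The anti-automorphism that fixes $n$ and exchanges $z$ and $w$ therefore maps one image onto the other. The analogous anti-automorphism formed with the $z$ and $w$ of $\mathcal D_{\tilde P}$ fixes $n^2$ and $\tilde J$. Composing the two gives (2.6).

Finally, the gauge transformation

$$T\mapsto\frac{\nu-1-n}{n+\nu}\,T\tag{A.5}$$

commutes with $\tau$ and changes the sign of $\bar T$. It maps $\mathcal D_P$ onto $\mathcal D_{P^-}$, where $P^-=(\nu-1-n)P_1$. Indeed, it matches the top terms of the two operators (2.2), and their constant terms differ by an even polynomial because $P^-(-\frac12)=P(-\frac12)$.

### A.3. Degrees

For $\alpha>0$ and $\alpha\ge\deg P-2$, the top term of each element of (A.1) contributes to its leading form. These leading forms are therefore linearly independent. The same is true of the basis $n^iz^l$, $n^iw^l$ of $\mathcal A_P$. Hence a homomorphism that does not raise the degrees of $n^2,J,[J,n^2]$, or of $n,z,w$, raises no degree.

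Apply this to each duality and to its inverse. For the Racah duality, the three generators have degrees $2,2,3$ on both sides, so $\deg_2$ is preserved. For the Hahn duality they have degrees $2,1,2$, while $n$ corresponds to $J$ and $z,w$ correspond to combinations of $[J,n^2]$ and $[J,[J,n^2]]$. So $\deg_1$ on $\mathcal D_P$ corresponds to $\deg_2$ on $\mathcal A_{P^\vee}$.

On $\mathcal A_P$, the automorphism $\exp\operatorname{ad}(cz^j/j)$ is the substitution $n\mapsto n+cz^j$, $z\mapsto z$. It preserves $\deg_{1/j}$ and all bottom terms.

On $\mathcal D_P$ with $\deg P\le2$, we have $\bar J=z$ for $\deg_{1/j}$. By (A.3), the series for $\exp\operatorname{ad}(cJ^j/j)$ applied to $n^2$ has three terms, and its leading form is $(h+cz^j)^2$. The element $J$ is fixed, and the image of $[J,n^2]$ has leading form $2(h+cz^j)z$. This automorphism therefore also preserves $\deg_{1/j}$ and acts on leading forms by $h\mapsto h+cz^j$.
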